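\documentclass[11pt,letterpaper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title[The Welch--Levenshtein problem]{The Welch--Levenshtein problem for polyphase sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Welch in 1974 and Levenshtein in 1999 gave lower bounds on the peak aperiodic correlation of $M$ sequences of length $n$, and it has remained open how close these bounds are to the truth. We show that the least squared peak correlation of $M$ unimodular sequences is $n(1-(\gamma+o(1))/\sqrt M)$ when $M\to\infty$ and $M\le(\log n)^{1/3}$. The constant $\gamma$ is the value of a linear program and satisfies $1.1\le\gamma<\pi/\sqrt8=1.1107\dots$. Levenshtein's bound therefore has the correct main term, while its second term is correct to within one percent but can be strictly improved. We also prove that Welch's bound is asymptotically attained for two sequences, and we characterize, for every fixed $M$, the least asymptotic crosscorrelation of sequences whose autocorrelations are negligible. The proofs use Fourier analysis, Gauss sums to a product of primes, and a packing of intervals into residue classes.
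\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $f=(f(0),\dots,f(n-1))$ be a list of complex numbers of magnitude $1$, and put $f(t)=0$ for all other integers $t$. We call $f$ a \emph{unimodular sequence of length $n$}, and a \emph{polyphase sequence} if its entries are roots of unity. The \emph{aperiodic correlation} of $f$ with $g$ at shift $u$ is
\[
C_{f,g}(u)=\sum_{t\in\Z}f(t+u)\overline{g(t)}.
\]
The \emph{peak correlation} of sequences $f_1,\dots,f_M$ is the maximum of $\abs{C_{f_i,f_j}(u)}$ over all $(i,j,u)$ except those with $i=j$ and $u=0$. For $M\ge2$, we write $\delta(n,M)$ for the least peak correlation of $M$ unimodular sequences of length $n$.

This quantity measures the worst interference between $M$ unsynchronized transmitters, and so it is basic to spread-spectrum communication and to radar (see~\cite{Mow}). Welch~\cite{Welch} proved that
\begin{equation}\label{eqn:welch}
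\delta(n,M)^2\ge\frac{n^2(M-1)}{M(2n-1)-1},
\end{equation}
which is about $n/2$ for large $M$. Levenshtein~\cite{Lev} nearly doubled this, to
\begin{equation}\label{eqn:lev}
\delta(n,M)^2\ge n-\bigg\lceil\frac{\pi n}{\sqrt{8M}}\bigg\rceil\quad\text{for $5\le M\le n^2$}.
\end{equation}
He worked with binary sequences, but the argument extends to complex ones (see~\cite{LPGB}).

For \emph{periodic} correlation, algebraic families are known that meet the corresponding bounds asymptotically. An aperiodic correlation of such a family is an incomplete character sum, and completing the sum loses a constant or logarithmic factor. To our knowledge, no construction has been shown to meet~\eqref{eqn:welch} or~\eqref{eqn:lev} asymptotically, and even the limit of $\delta(n,M)/\sqrt n$ for slowly growing $M$ was unknown. We find this limit, together with the next term.

Our calculation resembles the method by which Jedwab, Katz, and Schmidt~\cite{JKS} computed merit factors. They move an aperiodic quantity to the Fourier side, where Gauss sums can be evaluated exactly. For a Jacobi sequence, which is a product over several primes, each prime then imposes congruence conditions, and the problem becomes one of counting the solutions that lie in a real region. We use Gauss sums and congruences to design sequences. We assign one prime to each pair of sequences, and we choose the congruences so that, at each shift, \emph{at most one} term satisfies both its congruence and its real constraint. Nothing is then lost in the triangle inequality. The Chinese Remainder Theorem lets us do this for all pairs at once.

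Our sequences are polyphase over an alphabet of polylogarithmic size. We do not obtain binary sequences, and our construction needs $M$ to be at most a small power of $\log n$.

\section{Results}
\label{sec:results}

Write $e(x)=e^{2\pi ix}$ and $\widehat G(\nu)=\int_\R G(v)e(-\nu v)\,dv$. Call a continuous, even, compactly supported function $G:\R\to\R$ \emph{admissible for} the real number $g$ if
\begin{equation}\label{eqn:admissible}
G(v)\ge g-\abs v\quad\text{and}\quad\widehat G(\nu)\le1\qquad\text{for all $v,\nu\in\R$}.
\end{equation}
For example, $\max(0,1-\abs v)$ is admissible for $1$. Let $\gamma$ be the supremum of all $g$ for which an admissible function exists. Our main result is the following.

\begin{theorem}
\label{thm:main}
We have $1.1\le\gamma<\pi/\sqrt8=1.1107\dots$, and the following hold.
\begin{enumerate}[(i)]
\setlength{\itemsep}{1ex}
\item For all $n\ge1$ and $M\ge2$, we have $\delta(n,M)^2\ge n(1-\gamma/\sqrt M)$.
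\item If $M\to\infty$ and $M\le(\log n)^{1/3}$, then
\[
\delta(n,M)^2=n\bigg(1-\frac{\gamma+o(1)}{\sqrt M}\bigg).
\]
This is achieved by sequences of $q$-th roots of unity, for any integer $q\ge(\log n)^{3/2}$.
\end{enumerate}
\end{theorem}

The upper bound comes from a reduction to a problem in which $n$ does not appear. An \emph{$M$-coupling} is a random vector $(\tau_1,\dots,\tau_M)$ each of whose coordinates is uniformly distributed on $[0,1]$. Let $\kappa_M$ be the infimum of those $\kappa$ for which some $M$-coupling has the property that, for all $i\ne j$, the difference $\tau_i-\tau_j$ has a density bounded by $\kappa$. The differences lie in $[-1,1]$, so $\kappa_M\ge\frac12$. Independent coordinates show that $\kappa_M\le1$.

\begin{theorem}
\label{thm:coupling}
The following hold.
\begin{enumerate}[(i)]
\setlength{\itemsep}{1ex}
\item Let $n$ be sufficiently large, let $2\le M\le(\log n)^{1/3}$, and let $q\ge(\log n)^{3/2}$ be an integer. Then there are sequences $f_1,\dots,f_M$ of length $n$, whose entries are $q$-th roots of unity, such that
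\begin{align*}
\abs{C_{f_i,f_j}(u)}&\le\sqrt{\kappa_Mn}+O(\sqrt n/\log n)&&\text{for $i\ne j$ and all $u$},\\
\abs{C_{f_i,f_i}(u)}&=O(\sqrt n/\log n)&&\text{for $u\ne0$}.
\end{align*}
The implied constants are absolute.
\item Fix $M$ and let $n\to\infty$. If unimodular sequences $f_1,\dots,f_M$ of length $n$ satisfy $\max_{i,\,u\ne0}\abs{C_{f_i,f_i}(u)}=o(\sqrt n)$, then
\[
\max_{i\ne j,\,u}\abs{C_{f_i,f_j}(u)}^2\ge(\kappa_M-o(1))n.
\]
\end{enumerate}
\end{theorem}

Thus $\kappa_M$ is the exact asymptotic constant when the autocorrelations are required to be negligible. Without that requirement, we have the following for fixed $M$.

\begin{corollary}
\label{cor:fixed}
Fix $M\ge2$ and let $n\to\infty$.
\begin{enumerate}[(i)]
\setlength{\itemsep}{1ex}
\item With $m=\ceil{\sqrt M}$, we have $\limsup\delta(n,M)^2/n\le m/(m+1)$.
\item We have $\delta(n,2)/\sqrt n\to\frac12$. The ratio of the two sides of Welch's bound~\eqref{eqn:welch} tends to $1$ if and only if $M=2$.
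\end{enumerate}
\end{corollary}

Section~\ref{sec:previous} places these results among earlier work. Section~\ref{sec:asymptotic} contains the construction and proves Theorem~\ref{thm:coupling}. Section~\ref{sec:couplings} derives parts (i) and (ii) of Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}. Section~\ref{sec:gamma} establishes the bounds on $\gamma$, and Section~\ref{sec:comments} lists what remains open.

\section{Relationship to Previous Results}
\label{sec:previous}

Levenshtein~\cite{Lev} averages the squared correlations against the autocorrelation of a nonnegative weight, and~\eqref{eqn:lev} comes from a cosine-shaped weight. Liu, Parampalli, Guan, and Bozta\c s~\cite{LPGB} refined the choice of weight and improved on Welch's bound for all $M\ge3$. The negative half of Corollary~\ref{cor:fixed}~(ii) is therefore due to these authors. Theorem~\ref{thm:main}~(i) rests on the same positivity as Levenshtein's bound, but uses it in the manner of Delsarte's linear programming method~\cite{Del}. Since $\gamma<\pi/\sqrt8$, it is stronger than~\eqref{eqn:lev} for all $M$ in the range of that bound, and part~(ii) shows that the constant $\gamma$ cannot be lowered.

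The closest earlier constructions come from estimates for incomplete quadratic Gauss sums. For Chu sequences, Mow~\cite{Mow} obtained the bounds $1.122\sqrt n$ for odd $n$ and $1.487\sqrt n$ for even $n$, as quoted in~\cite{LL}. H.~Liu and Z.~Liu~\cite{LL} recently gave sets whose peak correlation has the optimal \emph{order} $\sqrt n$, with explicit constants such as $21$. These constructions are explicit, whereas ours involves random choices. On the other hand, Corollary~\ref{cor:fixed} gives a constant less than $1$ for every fixed $M$. Sarwate's trade-off between autocorrelation and crosscorrelation~\cite{Sar} gives the lower bound $\frac12$ in the setting of Theorem~\ref{thm:coupling}~(ii), which we replace by the exact value $\kappa_M$.

Several of our tools are borrowed. Smoothly tapered quadratic phases followed by random rounding are the basis of Kahane's ultraflat polynomials~\cite{Kah} (see also~\cite{BB}). The concentration of a crosscorrelation on one residue class is known for Chu sequences~\cite{KWKK}. A product of primes also appears in the treatment of Jacobi sequences in~\cite[Section~6]{JKS}. The proof of Theorem~\ref{thm:coupling}~(ii) is close in spirit to Erd\'elyi's theorem on the angular speed of ultraflat polynomials~\cite{Erd}, and it uses local limits as in~\cite{KLM}. Lemma~\ref{lem:realize} solves an instance of the realizability problem for point processes~\cite{KLS}. The recent construction of ultraflat polynomials with coefficients $\pm1$~\cite{OAI} concerns a single sequence, and we make no use of it.

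\section{Asymptotic Correlation Calculation}
\label{sec:asymptotic}

For summable $x,y:\Z\to\C$, define $C_{x,y}$ as before and write $X(\xi)=\sum_tx(t)e(t\xi)$ and $Y(\xi)=\sum_ty(t)e(t\xi)$. Then
\begin{equation}\label{eqn:parseval}
C_{x,y}(u)=\int_0^1X(\xi)\overline{Y(\xi)}\,e(-u\xi)\,d\xi.
\end{equation}
We use the prime number theorem in the form $\pi(x)=\operatorname{li}(x)+O(xe^{-c\sqrt{\log x}})$, and the inequalities of Hoeffding and Bernstein for sums of bounded independent random variables. We also use the Hanson--Wright inequality~\cite{RV}: if $\zeta$ is a vector of independent uniform signs and $A$ is a real matrix, then
\[
\Pr\big(\abs{\zeta^TA\zeta-\E\,\zeta^TA\zeta}>s\big)\le2\exp\big(-c\min(s^2/\norm A_{\rm HS}^2,\;s/\norm A)\big).
\]
Here $c>0$ is absolute, and the norms are the Hilbert--Schmidt and operator norms. Complex quantities are handled by taking real and imaginary parts.

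\begin{proof}[Proof of Theorem~\ref{thm:coupling}~(i)]
All estimates are uniform in $M$ and $q$. Put
\[
\e=(\log n)^{-7},\qquad\ell=\e/M,\qquad J=\ceil{\exp((\log n)^{1/4})}.
\]
Choose an $M$-coupling whose differences have densities at most $\kappa=\kappa_M+\e$. It is convenient to add an index $0$. For $0\le j<i\le M$, put
\[
H_{ij}=\kappa_{ij}(i-j)\ell J,\qquad\text{where $\kappa_{ij}=\kappa$ for $j\ge1$ and $\kappa_{i0}=1$}.
\]
Then $J(\log n)^{-8}\le H_{ij}\le2\e J$.

\smallskip
\emph{Step 1: intervals.} Take independent copies $(\tau_{1,c},\dots,\tau_{M,c})$ of the coupling, for $0\le c<J$. Put $s_{0,c}=0$ and $s_{i,c}=\e+(1-3\e)\tau_{i,c}$ for $i\ge1$, and define
\[
I_{ij,c}=s_{i,c}-s_{j,c}+[0,(i-j)\ell]\qquad\text{for $0\le j<i\le M$}.
\]
Note that $I_{i0,c}\subseteq[\e,1-\e]$.

Fix $(i,j)$. A given point lies in $I_{ij,c}$ with probability at most $(1+4\e)H_{ij}/J$. The largest number of these $J$ intervals that share a point is attained at the left endpoint of one of them. Condition on that interval and apply Hoeffding's inequality to the others. With probability at least $1-J\exp(-2J^{1/3})$, no point lies in more than
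\[
(1+4\e)H_{ij}+J^{2/3}+1\le(1+5\e)H_{ij}
\]
of the intervals. We fix an outcome for which this holds for every $(i,j)$.

\smallskip
\emph{Step 2: primes and congruences.} By the prime number theorem, each interval $[(1+5\e)H_{ij},(1+6\e)H_{ij}]$ contains more than $M^2$ primes. Choose a prime $p_{ij}$ from each, all distinct. These primes exceed $M$ and are at most $J$. Put
\[
K=\prod_{0\le j<i\le M}p_{ij},\qquad Q=JK,\qquad N=n/Q.
\]
Since $\log Q=O(M^2\log J)=O((\log n)^{11/12})$, we have $Q=n^{o(1)}$.

For each $(i,j)$, take the intervals $I_{ij,c}$ in order of their left endpoints. Give each a residue $r_{ij,c}$ modulo $p_{ij}$ that differs from the residues of all earlier intervals meeting it. Those earlier intervals all contain its left endpoint, so by Step~1 there are fewer than $p_{ij}$ of them and a residue is available. Hence
\begin{equation}\label{eqn:one}
\text{for each $t\in\Z$, at most one $c$ has $t/n\in I_{ij,c}$ and $t\equiv r_{ij,c}\!\!\pmod{p_{ij}}$.}
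\end{equation}

By the Chinese Remainder Theorem, we can define $a_h$ and $b_{h,c}$ modulo $K$, for $0\le h\le M$, by requiring for all $j<i$ that
\[
(a_h,b_{h,c})\equiv\begin{cases}(j,r_{ij,c})&\text{if $h=i$},\\(h,0)&\text{if $h\ne i$}\end{cases}\pmod{p_{ij}}.
\]
Then $a_0=b_{0,c}=0$. Modulo $p_{ij}$, the only coincidence among $a_0,\dots,a_M$ is $a_i\equiv a_j$. Therefore
\begin{equation}\label{eqn:gcd}
\gcd(a_i-a_j,K)=p_{ij}\quad\text{and}\quad b_{i,c}-b_{j,c}\equiv r_{ij,c}\pmod{p_{ij}}.
\end{equation}

\smallskip
\emph{Step 3: the main sequences.} Write each $\xi\in[0,1)$ uniquely as
\[
\xi=\frac kK+\frac{c+\eta}Q,\qquad\text{with integers $0\le k<K$, $0\le c<J$, and real $0\le\eta<1$},
\]
and define
\[
U_i(\xi)=e\bigg(\frac{a_ik^2+b_{i,c}k}K+N\Big(\frac{i\ell\eta^2}2+s_{i,c}\eta\Big)\bigg).
\]
In particular $U_0=1$. Let $\vartheta:\R\to[0,\pi/2]$ be smooth, with compact support in $(0,1)$, equal to $\pi/2$ on $[\e,1-\e]$, and with $m$-th derivative $O(\e^{-m})$ for $m\le4$. Put $\omega=\sin\vartheta$.

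For $W\in\{\omega,\omega^2\}$, $0\le j<i\le M$, and $t\in\Z$, consider
\[
T_{ij}^W(t)=\int_0^1W(\eta)U_i(\xi)\overline{U_j(\xi)}\,e(-t\xi)\,d\xi.
\]
Put $\lambda=N(i-j)\ell=n^{1-o(1)}$ and $z_c=(t/n-s_{i,c}+s_{j,c})/((i-j)\ell)$. Summing over $k$ and $c$ and integrating over $\eta$, we find that $T_{ij}^W(t)$ equals
\[
\frac1Q\sum_{c=0}^{J-1}e\Big(\!-\frac{tc}Q\Big)\sum_{k=0}^{K-1}e\bigg(\frac{(a_i-a_j)k^2+(b_{i,c}-b_{j,c}-t)k}K\bigg)\int_0^1W(\eta)\,e\Big(\frac{\lambda\eta^2}2-\lambda z_c\eta\Big)d\eta.
\]
By~\eqref{eqn:gcd} and Lemma~\ref{lem:gauss} below, the sum over $k$ vanishes unless $t\equiv r_{ij,c}\pmod{p_{ij}}$, and then it has magnitude $\sqrt{Kp_{ij}}$. By Lemma~\ref{lem:fresnel} below, the integral has magnitude at most
\[
\lambda^{-1/2}\bigg(W(z_c)+\frac{n^{-1+o(1)}}{1+z_c^2}\bigg).
\]
Now $W(z_c)\le1$, and $W(z_c)=0$ unless $t/n\in I_{ij,c}$. By~\eqref{eqn:one}, at most one $c$ therefore contributes a main term. Moreover
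\[
\frac{nKp_{ij}}{Q^2\lambda}=\frac{p_{ij}}{(i-j)\ell J}\le(1+6\e)\kappa_{ij},
\]
while $\abs{z_c}\ge\abs t/n-1$ and $J=n^{o(1)}$. We conclude that
\begin{equation}\label{eqn:key}
\sqrt n\,\abs{T_{ij}^W(t)}\le\sqrt{(1+6\e)\kappa_{ij}}+\frac{n^{-1+o(1)}}{1+(t/n)^2},
\end{equation}
and that the first term on the right can be omitted when $t/n\notin\bigcup_cI_{ij,c}$.

For $1\le i\le M$, put $x_i(t)=\sqrt n\,T_{i0}^\omega(t)$, so that $X_i(\xi)=\sqrt n\,\omega(\eta)U_i(\xi)$. From~\eqref{eqn:key} with $j=0$ we obtain
\begin{equation}\label{eqn:x}
\max_t\abs{x_i(t)}\le1+O(\e)\quad\text{and}\quad\sum_{t\notin[0,n)}\abs{x_i(t)}\le n^{o(1)}.
\end{equation}
From~\eqref{eqn:parseval}, and~\eqref{eqn:key} with $W=\omega^2$, we obtain
\begin{equation}\label{eqn:xx}
\begin{aligned}
\abs{C_{x_i,x_j}(u)}&\le(\sqrt{\kappa_M}+O(\e))\sqrt n\quad\text{for $i\ne j$},\\
C_{x_i,x_i}(u)&=n\int_0^1\omega(\eta)^2e(-u\xi)\,d\xi.
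\end{aligned}
\end{equation}

\smallskip
\emph{Step 4: correcting the autocorrelations.} The taper $\omega$ leaves notches in the spectrum of $x_i$, which we fill with weak noise. Let $\rho(\eta)=\sum_m\rho_me(m\eta)$ be the function of period $1$ that equals $\cos\vartheta$ on $[0,1]$. It is smooth, and
\[
\sum_m\abs{\rho_m}^2=\int_0^1\rho^2\le2\e,\qquad\sum_m(1+\abs m)\abs{\rho_m}=O(\e^{-3}).
\]
Let $\zeta_{i,t}$ be independent uniform signs for $1\le i\le M$ and $0\le t<n$, and put $\zeta_{i,t}=0$ for other $t$. Define $y_i(t)=\sum_m\rho_m\zeta_{i,t-mQ}$, so that
\[
Y_i(\xi)=\rho(Q\xi)\sum_t\zeta_{i,t}\,e(t\xi).
\]
For every choice of signs,
\begin{equation}\label{eqn:y}
\max_t\abs{y_i(t)}\le n^{o(1)}\quad\text{and}\quad\sum_{t\notin[0,n)}\abs{y_i(t)}\le Q\sum_m\abs{m\rho_m}\le n^{o(1)}.
\end{equation}

We estimate three kinds of random quantity. First, $y_i(t)$ is a linear form in the signs whose coefficients have squared norm at most $2\e$. Second, by~\eqref{eqn:parseval} and Bessel's inequality, $C_{y_i,x_j}(u)$ is a linear form whose coefficients have squared norm at most $\int_0^1\rho(Q\xi)^2\abs{X_j(\xi)}^2d\xi\le2\e n$. Third,
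\[
C_{y_i,y_j}(u)=\sum_{0\le t,t'<n}A_{tt'}\,\zeta_{i,t}\zeta_{j,t'},\quad\text{where}\quad A_{tt'}=\int_0^1\rho(Q\xi)^2e((t-t'-u)\xi)\,d\xi.
\]
The Toeplitz matrix $A$ satisfies $\norm A\le1$ and $\norm A_{\rm HS}^2\le2\e n$. The mean of $C_{y_i,y_j}(u)$ is $0$ for $i\ne j$, and is $n\int_0^1\rho(Q\xi)^2e(-u\xi)\,d\xi$ for $i=j$.

Put $\sigma=\sqrt{\e\log n}=(\log n)^{-3}$. By the Hoeffding and Hanson--Wright inequalities, each of these quantities lies within $O(\sigma)$, $O(\sigma\sqrt n)$, and $O(\sigma\sqrt n)$ of its mean, respectively, except with probability at most $n^{-2}$. There are $O(M^2n)$ quantities with $0\le t<n$ and $\abs u<n$, so some choice of signs satisfies all of these estimates.

Fix such a choice, and recall that $\omega^2+\rho^2=1$ on $[0,1]$. By~\eqref{eqn:xx}, for $\abs u<n$ the sequences $v_i=x_i+y_i$ satisfy
\begin{equation}\label{eqn:vv}
\begin{aligned}
\abs{C_{v_i,v_j}(u)}&\le(\sqrt{\kappa_M}+O(\sigma))\sqrt n&&\text{for $i\ne j$},\\
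\abs{C_{v_i,v_i}(u)}&=O(\sigma\sqrt n)&&\text{for $u\ne0$},\\
C_{v_i,v_i}(0)&=(1+O(\sigma))n.
\end{aligned}
\end{equation}
Now set $v_i(t)=0$ for $t\notin[0,n)$. By~\eqref{eqn:x} and~\eqref{eqn:y}, this changes each correlation by at most $n^{o(1)}$. We now have $\abs{v_i(t)}\le1+O(\sigma)$ for all $t$. Since $\cos(\pi/q)\ge1-5\sigma$, we may multiply every $v_i$ by a factor $1-O(\sigma)$ to arrange that $\abs{v_i(t)}\le\cos(\pi/q)$. Neither operation affects~\eqref{eqn:vv}.

\smallskip
\emph{Step 5: rounding.} Each $v_i(t)$ lies in the convex hull of the $q$-th roots of unity. For $0\le t<n$, choose independent random $q$-th roots of unity $f_i(t)$ with mean $v_i(t)$.

Suppose that $i\ne j$ or $u\ne0$. A nonzero term $f_i(t+u)\overline{f_j(t)}$ of $C_{f_i,f_j}(u)$ has mean $v_i(t+u)\overline{v_j(t)}$ and variance
\[
1-\abs{v_i(t+u)v_j(t)}^2\le(1-\abs{v_i(t+u)}^2)+(1-\abs{v_j(t)}^2).
\]
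By the last line of~\eqref{eqn:vv}, these variances sum to $O(\sigma n)$. If $i\ne j$, the terms are independent. If $i=j$, they split into two families of independent terms, according to the parity of $\lfloor t/\abs u\rfloor$. Bernstein's inequality gives
\[
\abs{C_{f_i,f_j}(u)-C_{v_i,v_j}(u)}=O\big(\sqrt{\sigma n\log n}+\log n\big)=O(\sqrt n/\log n),
\]
except with probability at most $n^{-2}$. A union bound and~\eqref{eqn:vv} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}~(ii)]
Suppose that $\max_{i\ne j,u}\abs{C_{f_i,f_j}(u)}^2/n$ tends to a finite limit $\kappa$ along a subsequence. We must show that $\kappa\ge\kappa_M$. Let $\xi$ be uniform on $[0,1]$, and consider the random entire functions
\[
\Phi_i(z)=n^{-1/2}\sum_tf_i(t)\,e(t(\xi+z/n)).
\]
We have $\E\abs{\Phi_i(z)}^2\le e^{4\pi\abs z}$. By Montel's theorem, the laws of $(\Phi_1,\dots,\Phi_M)$ are thus tight for locally uniform convergence. Pass to a further subsequence with limit $(\Psi_1,\dots,\Psi_M)$ in law. By Fatou's lemma, $\int_\C\abs{\Psi_i(z)}^2e^{-5\pi\abs z}$ is almost surely finite, so that $\Psi_i$ has exponential type.

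For real $z$,
\begin{equation}\label{eqn:flat}
\E(\abs{\Phi_i(z)}^2-1)^2=n^{-2}\sum_{u\ne0}\abs{C_{f_i,f_i}(u)}^2\to0.
\end{equation}
Hence almost surely $\abs{\Psi_i}=1$ on $\R$, and so $\Psi_i(z)\overline{\Psi_i(\bar z)}=1$ on $\C$. Thus $\Psi_i$ has no zeros, and Hadamard's factorization theorem gives $\Psi_i(z)=\Psi_i(0)e(\tau_iz)$ with $\tau_i$ real.

By~\eqref{eqn:flat}, $\abs{\Phi_i(z)}^4$ is uniformly integrable for each real $z$. We may therefore pass to the limit in the identities
\begin{align*}
\E\,\Phi_i(z)\overline{\Phi_i(0)}&=n^{-1}\sum_{t=0}^{n-1}e(tz/n),\\
\E\,\Phi_i(z)\overline{\Phi_j(z)}\,\overline{\Phi_i(0)}\Phi_j(0)&=n^{-2}\sum_u\abs{C_{f_i,f_j}(u)}^2e(uz/n).
\end{align*}
The first shows that $\tau_i$ is uniform on $[0,1]$. The second shows that the law of $\tau_i-\tau_j$ is the weak limit of the measures with mass $\abs{C_{f_i,f_j}(u)}^2/n^2$ at $u/n$. For $i\ne j$ each such mass is at most $(\kappa+o(1))/n$, so the limit has density at most $\kappa$. Hence $\kappa\ge\kappa_M$.
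\end{proof}

It remains to supply the two evaluations used in Step~3. Both are standard.

\begin{lemma}
\label{lem:gauss}
Let $K$ be an odd positive integer, let $a,b\in\Z$, and put $D=\gcd(a,K)$. Then $\sum_{k=0}^{K-1}e((ak^2+bk)/K)$ has magnitude $\sqrt{KD}$ if $D\mid b$, and is zero otherwise.
\end{lemma}
\begin{proof}
The squared magnitude is
\[
\sum_{h\bmod K}e((ah^2+bh)/K)\sum_{k\bmod K}e(2ahk/K).
\]
The inner sum is $K$ if $K\mid ah$ and is zero otherwise. This leaves $K\sum_he(bh/K)$, where $h$ runs over the $D$ multiples of $K/D$.
\end{proof}

\begin{lemma}
\label{lem:fresnel}
Let $0<\e<1$, and let $W\ge0$ be smooth and supported in $[0,1]$, with $m$-th derivative $O(\e^{-m})$ for $0\le m\le4$. Then, for $\lambda\ge1$ and $z\in\R$,
\[
\bigg\lvert\int_0^1W(\eta)\,e\Big(\frac{\lambda\eta^2}2-\lambda z\eta\Big)d\eta\bigg\rvert\le\lambda^{-1/2}\bigg(W(z)+O\bigg(\frac{\e^{-4}}{\lambda(1+z^2)}\bigg)\bigg).
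\]
\end{lemma}
\begin{proof}
The Fourier transform of $e(\lambda\eta^2/2)$ is $\lambda^{-1/2}e(1/8)e(-\nu^2/(2\lambda))$. The left side therefore equals
\[
\lambda^{-1/2}\bigg\lvert W(z)+\int_\R V(\nu)e(\nu z)\,d\nu\bigg\rvert,\quad\text{where}\quad V(\nu)=\widehat W(\nu)\big(e(-\nu^2/(2\lambda))-1\big).
\]
The first factor of $V$ and its first two derivatives are $O(\e^{-4}(1+\abs\nu)^{-4})$. The second factor and its first two derivatives are $O((1+\nu^2)/\lambda)$. Hence $\int(\abs V+\abs{V''})=O(\e^{-4}/\lambda)$, and two integrations by parts give the result.
\end{proof}

\section{Lower Bounds and Couplings}
\label{sec:couplings}

Part~(i) of Theorem~\ref{thm:main} follows from a fourth-order identity, whose diagonal part is a count of integer points and whose remainder has a sign.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $f_1,\dots,f_M$ have peak correlation $\delta$, and put $R_d(t)=\sum_if_i(t)\overline{f_i(t+d)}$. Expanding the squares gives
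\[
\sum_{i,j}\abs{C_{f_i,f_j}(u)}^2=\sum_{d\in\Z}C_{R_d,R_d}(u).
\]
The term $d=0$ equals $M^2\max(0,n-\abs u)$. Let $P(u)$ be the sum of the other terms. Then $P$ is real, even, and finitely supported, and $\sum_uP(u)e(u\xi)\ge0$ for all $\xi$ by~\eqref{eqn:parseval}. Writing $\Delta(u)$ for $1$ if $u=0$ and for $0$ otherwise, we also have
\[
P(u)\le Mn^2\Delta(u)+M^2\delta^2-M^2(n-\abs u).
\]
Put $h=\sqrt M/n$ and $g=\sqrt M(1-\delta^2/n)$, and let
\[
G_u=\frac{Mn^2\Delta(u)-P(u)}{M^{3/2}n}.
\]
Then $G_u\ge g-\abs{hu}$ and $h\sum_uG_ue(u\xi)\le1$.

Let $G$ be the piecewise linear function with $G(hu)=G_u$. Since $g-\abs v$ is linear between consecutive multiples of $h$, we have $G(v)\ge g-\abs v$. Also
\[
\widehat G(\nu)=\bigg(\frac{\sin\pi h\nu}{\pi h\nu}\bigg)^2h\sum_uG_ue(-uh\nu)\le1.
\]
Thus $G$ is admissible for $g$, and so $g\le\gamma$.
\end{proof}

If $M\le(\log n)^{1/3}$, then $1/\log n\le M^{-3}$. Part~(ii) of Theorem~\ref{thm:main} is therefore a consequence of part~(i), Theorem~\ref{thm:coupling}~(i), and the following lemma. For admissible $G$ and for real, bounded, compactly supported $\phi$, we write
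\begin{equation}\label{eqn:Q}
\mathcal Q(\phi)=\int\phi^2-\iint G(s-t)\phi(s)\phi(t)\,ds\,dt=\int(1-\widehat G)\abs{\widehat\phi}^2\ge0.
\end{equation}

\begin{lemma}
\label{lem:realize}
We have $\kappa_M\le m/(m+1)$, where $m=\ceil{\sqrt M}$. As $M\to\infty$, we have $\kappa_M\le1-(\gamma-o(1))/\sqrt M$.
\end{lemma}
\begin{proof}
Let $B$ and $\mu$ be positive integers with $M'=B\mu\ge M$. Suppose that $(Z_j)_{j\in\Z/B\Z}$ are random integers with $\abs{Z_j}\le\mu$, $\sum_jZ_j=0$, and $\E Z_j=0$, whose joint law is invariant under cyclic shifts. Divide $[0,1]$ into $B$ equal cells. Given the $Z_j$, distribute $M'$ labels uniformly at random among the cells, subject to cell $j$ receiving $\mu+Z_j$ of them. Then choose each $\tau_i$ independently and uniformly in the cell of label $i$.

The first $M$ coordinates form an $M$-coupling. For $i\ne i'$, the density of $\tau_i-\tau_{i'}$ is linear between consecutive multiples of $1/B$, and vanishes outside $(-1,1)$. Its value at $d/B$, for $\abs d<B$, is
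\begin{equation}\label{eqn:density}
\frac{M'}{M'-1}\bigg(1-\frac{\abs d}B\bigg)\bigg(1+\frac{\E Z_0Z_d-\mu\Delta(d)}{\mu^2}\bigg).
\end{equation}
Take $B=\mu=m$ and $Z_j=0$. Then~\eqref{eqn:density} equals $m/(m+1)$ for $\abs d\le1$ and is smaller otherwise. This proves the first claim.

For the second claim, fix a function $G$ admissible for $g$, and fix a small $h>0$. Put
\[
c_d=\Delta(d)-\frac1h\int_0^h\!\!\int_0^hG(dh+s-t)\,ds\,dt.
\]
Then $c_d\le\Delta(d)-h(g-h-h\abs d)$. Applying~\eqref{eqn:Q} to step functions with steps of length $h$ shows that the real, even, finitely supported sequence $(c_d)$ is positive semidefinite. By the Fej\'er--Riesz theorem, $c_d=\sum_l\beta_l\beta_{l+d}$ for some real, finitely supported $(\beta_l)$.

Subtract $T^{-1}\sum_l\beta_l$ from each of $\beta_1,\dots,\beta_T$. This makes $\sum_l\beta_l=0$ and moves $\beta$ by $O(T^{-1/2})$ in $\ell^2$. For a large fixed $T$, we therefore have
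\[
\sum_l\beta_l\beta_{l+d}\le\Delta(d)-h(g-2h-h\abs d)\quad\text{for all $d\in\Z$}.
\]

Now let $M$ be large, and take $B=\ceil{\sqrt M/h}$ and $\mu=\ceil{h^2B}$. Choose integers $\alpha_l=\sqrt\mu\,\beta_l+O(1)$ that vanish off the support of $\beta$ and sum to zero. Put $Z_j=\sum_l\alpha_l\zeta_{j+l}$, where $(\zeta_j)_{j\in\Z/B\Z}$ are independent uniform signs. Then $\sum_jZ_j=0$ and $\abs{Z_j}=O(\sqrt\mu)\le\mu$.

Let $\bar d$ be a residue of $d$ modulo $B$ of least absolute value. For large $M$ and $\abs d<B$,
\[
\E Z_0Z_d=\sum_l\alpha_l\alpha_{l+\bar d}=\mu\sum_l\beta_l\beta_{l+\bar d}+O(\sqrt\mu)\le\mu\Delta(d)-\mu h(g-3h-h\abs d).
\]
Put $\theta=h(g-3h)/\mu$ and $x=\abs d/B$. Since $h^2/\mu\le1/B$, the quantity~\eqref{eqn:density} is at most
\[
\frac{M'}{M'-1}(1-x)(1-\theta+x)\le\frac{M'}{M'-1}\Big(1-\theta+\frac{\theta^2}4\Big)=1-\frac{g-3h+o(1)}{\sqrt M}.
\]
As $g-3h$ can be taken arbitrarily close to $\gamma$, the second claim follows.
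\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Part~(i) follows from Theorem~\ref{thm:coupling}~(i) and Lemma~\ref{lem:realize}.

For part~(ii), the coupling $\tau_2=1-\tau_1$ shows that $\kappa_2=\frac12$. Put $n'=\lfloor n/2\rfloor$. Theorem~\ref{thm:coupling}~(i) gives sequences $a$ and $b$ of length $n'$ with crosscorrelations of magnitude at most $(\frac12+o(1))\sqrt n$, and with autocorrelations $o(\sqrt n)$ at nonzero shifts. As in Golay's construction~\cite{Gol}, let $f_1$ and $f_2$ be the concatenations $(a,b)$ and $(a,-b)$. Then
\[
C_{f_i,f_j}(u)=C_{a,a}(u)\pm C_{b,b}(u)\pm C_{a,b}(u+n')\pm C_{b,a}(u-n').
\]
The third term vanishes for $u\ge0$ and the fourth vanishes for $u\le0$. Also $C_{f_1,f_2}(0)=0$. The peak correlation is thus at most $(\frac12+o(1))\sqrt n$. If $n$ is odd, we append one entry to each sequence, which changes each correlation by at most $2$. This matches~\eqref{eqn:welch} for $M=2$.

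For $M\ge3$ we have $1-\pi/\sqrt{8M}>(M-1)/(2M)$. By Theorem~\ref{thm:main}~(i) and Lemma~\ref{lem:upper} below, \eqref{eqn:welch} is then not asymptotically attained.
\end{proof}

\section{The Constant $\gamma$}
\label{sec:gamma}

The two lemmas of this section complete the proof of Theorem~\ref{thm:main}. The first begins with the continuous form of Levenshtein's weight, and then shows that this weight cannot be optimal.

\begin{lemma}
\label{lem:upper}
We have $\gamma<\pi/\sqrt8$.
\end{lemma}
\begin{proof}
Let $G$ be admissible for $g$. For $\phi\ge0$, put
\[
\mathcal R(\phi)=\iint\big(G(s-t)-g+\abs{s-t}\big)\phi(s)\phi(t)\,ds\,dt.
\]
The integrand is nonnegative by~\eqref{eqn:admissible}. Let $L=\pi/\sqrt2$. Let $w(s)=\cos(\sqrt2s)/\sqrt2$ for $\abs s\le L/2$, and $w(s)=0$ otherwise. Then
\[
\int w=1\quad\text{and}\quad\widehat w(\nu)=\frac{\cos\pi L\nu}{1-4L^2\nu^2}.
\]
On $[-L/2,L/2]$, the even function $w(s)+\int\abs{s-t}w(t)\,dt$ has second derivative $w''+2w=0$. It is therefore constant there, and its value at $s=L/2$ is $L/2$. Consequently
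\begin{equation}\label{eqn:gap}
\mathcal Q(w)+\mathcal R(w)=L/2-g.
\end{equation}

Fix a smooth $\psi\ge0$ supported in $[-\frac14,\frac14]$ with $\int\psi=1$ and $\int\psi^2\ge10$, and put $\phi(s)=\psi(s+L)-\psi(s-L)$. Then
\[
\abs{\widehat\phi(\nu)}=4\abs{\widehat\psi(\nu)\sin(\pi L\nu)\cos(\pi L\nu)}.
\]
Since $\widehat\psi$ decays rapidly and $w$ is positive on $[-\frac14,\frac14]$, there is a constant $C$, independent of $G$, such that $\abs{\widehat\phi}\le C\abs{\widehat w}$ and $\psi\le Cw$. It follows that $\mathcal Q(\phi)\le C^2\mathcal Q(w)$ and $\mathcal R(\psi)\le C^2\mathcal R(w)$. On the other hand,
\begin{align*}
\mathcal Q(\phi)&=2\int\psi^2-2\iint\big(G(s-t)-G(s-t+2L)\big)\psi(s)\psi(t)\,ds\,dt\\
&\ge20-2(g+\mathcal R(\psi))+2(g-2L-\tfrac12)\;\ge\;10-2\mathcal R(\psi).
\end{align*}
Together with~\eqref{eqn:gap}, this gives $L/2-g\ge5/C^2$. Hence $\gamma<L/2=\pi/\sqrt8$.
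\end{proof}

\begin{lemma}
\label{lem:lower}
We have $\gamma\ge1.1$.
\end{lemma}
\begin{proof}
In this proof, let $L=2.2$, $g=L/2$, and $b=0.35$. Define
\[
\varphi(s)=\frac3{2b}\max\Big(0,1-\frac{\abs s}b\Big)^2,\qquad S(v)=g-\operatorname{dist}(v,2L\Z),
\]
and
\[
p(v)=\sum_{m\in\Z}(-1)^m\varphi(v-mL)-S(v).
\]
We have $\int\varphi=1$. The function $p$ is continuous and even, and $p(v+L)=-p(v)$.

For odd $j$, put $x=\pi\abs jb/L$. The coefficient of $e(jv/(2L))$ in the Fourier series of $p$ is
\[
\frac1L\bigg(\frac{6(x-\sin x)}{x^3}-\frac{2L^2}{\pi^2j^2}\bigg)=\frac6{Lx^2}\bigg(1-\frac{\sin x}x-\frac{b^2}3\bigg).
\]
Here $x\ge\pi b/L>0.499$. The function $(\sin x)/x$ decreases on $[0,\pi]$ and is at most $1/\pi$ beyond, so
\[
1-\frac{\sin x}x\ge\frac{0.499^2}6-\frac{0.499^4}{120}>0.0409>\frac{b^2}3.
\]
Hence the Fourier coefficients of $p$ are nonnegative, and they are summable.

Next we check that
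\[
G_0(v)=\varphi(v)-p(v)=S(v)-\sum_{m\ne0}(-1)^m\varphi(v-mL)
\]
is at least $g-\abs v$. Since $S(v)\ge g-\abs v$, we need only consider $v=mL+s$ with $m\ne0$ even and $\abs s\le b$. There $G_0(v)=g-\abs s-\varphi(s)$, so it suffices that $\varphi(s)+2\abs s\le2L$. The left side is convex in $\abs s$ on $[0,b]$, and its values at the endpoints are $30/7$ and $0.7$. Both are less than $4.4$.

Finally, let $\Lambda(v)=\max(0,1-\abs v/T)$ and $G=\Lambda G_0$. Since $\widehat\Lambda\ge0$, the function $\Lambda p$ has nonnegative Fourier transform. Hence $\widehat G\le\int\Lambda\varphi\le1$. Also
\[
G(v)\ge\Lambda(v)(g-\abs v)\ge g-g^2/T-\abs v.
\]
So $G$ is admissible for $g-g^2/T$, and we let $T\to\infty$.
\end{proof}

\section{Closing Comments}
\label{sec:comments}

We end with an informal account of the construction and with some questions that it leaves open.

\subsection{Why are the primes needed?}

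The variable $\tau_i$ represents the time at which the $i$-th sequence passes through a random frequency. The density of $\tau_i-\tau_j$ then gives the local \emph{mean square} of the crosscorrelation. Ordinarily many frequencies contribute to a single shift, and the peak is well above the mean. The prime $p_{ij}$ sends these contributions to different residue classes, so that the peak and the root mean square agree where the density is largest. The other primes leave the magnitudes for this pair undisturbed, because their Gauss sums have constant magnitude.

\subsection{Larger sets and fixed $M$}

The modulus $K$ has about $M^2/2$ prime factors, and this is what confines us to small $M$. We do not know whether $\delta(n,M)/\sqrt n\to1$ when $M$ is a small power of $n$. For fixed $M\ge3$, we do not know whether $\delta(n,M)^2/n$ converges. The case $M=2$, where the limit is $\frac14$ but $\kappa_2=\frac12$, shows that allowing autocorrelations of order $\sqrt n$ can help. By Theorem~\ref{thm:main}~(i) and Lemma~\ref{lem:realize}, the gain is $o(M^{-1/2})$ for large $M$. We have no closed form for $\gamma$.

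\subsection{Binary sequences}

Step~5 needs a growing alphabet, because the entries being rounded can lie anywhere near the unit circle. The lower bound in Theorem~\ref{thm:main} applies to binary sequences, and the existence of binary ultraflat polynomials~\cite{OAI} suggests that the alphabet is not a real obstacle.

\begin{conjecture}
For every $M$ and every $\e>0$, and for all sufficiently large $n$, there are $M$ sequences in $\{-1,1\}^n$ with peak correlation at most $(1+\e)\sqrt n$.
\end{conjecture}

\end{document}
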